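\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks \swapnumbers

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Directional discrepancy]{Sharp exponents for directional discrepancy in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the discrepancy of $N$ points in the unit square with respect to rectangles whose directions lie in a prescribed set. For sets of upper Minkowski dimension $d<1$ we find the best possible exponent of $N$, which is $\min\{\frac{d}{2(d+1)},\frac15\}$. For a proper interval of directions we show that the discrepancy has exact order $N^{1/5}$. For lacunary sequences we prove the bound $\log N\log\log N$, and for lacunary sets of order $M$ the bound $\log^{(M+1)/2}N\,(\log\log N)^4$.
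\end{abstract}

\maketitle

\section{Introduction}

Fix a non-empty set of angles $\Omega\subset[0,\pi/2]$, and let $\mathcal A_\Omega$ be the family of closed rectangles that have a side at an angle $\theta\in\Omega$ to the horizontal. This paper concerns the growth of the \emph{directional discrepancy}
\[
D_\Omega(N)=\inf_{\substack{\mathcal P\subset[0,1]^2\\ \#\mathcal P=N}}\ \sup_{\substack{R\in\mathcal A_\Omega\\ R\subset[0,1]^2}}\Big|\#(\mathcal P\cap R)-N|R|\Big| .
\]
We measure the size of $\Omega$ by $\cN_\Omega(\delta)$, the least number of intervals of length $\delta\le1$ needed to cover it. A lacunary set of order $M$ satisfies $\cN_\Omega(\delta)\lesssim\log^M(1/\delta)$, see \cite[\S2.3]{BMPS1}. Lacunary sequences are the case $M=1$.

The following results form the background.
\begin{itemize}
\item If $\Omega$ is finite, then $D_\Omega(N)\approx\log N$, see \cite{Sch,ChTr}. The lower bound is Schmidt's, and it holds for every $\Omega$.

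\item If $\Omega=[0,\pi/2]$, then $D_\Omega(N)\approx N^{1/4}$. The lower bound is due to Beck \cite{Beck}. Smirnov \cite{Sm} recently removed a factor $\sqrt{\log N}$ from Beck's upper bound.

\item Bilyk, Ma, Pipher and Spencer \cite{BMPS1} used rotated lattices to prove the bounds $\log^3N$ for lacunary sequences, $\log^{2M+1}N$ for lacunary sets of order $M$, and $N^{\frac{\tau}{2(\tau+1)}+\varepsilon}$, $\tau=\frac2{(1-d)^2}-2$, for sets of upper Minkowski dimension $d$. After their second paper \cite{BMPS2} the three bounds stood at
\begin{equation}\label{e.old}
\log^3N,\qquad \log^{M+2}N,\qquad N^{\frac d{d+1}+\varepsilon}.
\end{equation}
These are the best we know of.

\item If $\Omega$ is a proper interval, Bilyk and Mastrianni \cite{BM} proved a lower bound $N^{1/5}$ (allowing rectangles to protrude from the square) and asked whether the true order is $N^{1/4}$. Beretti \cite{Ber}, building on work of Brandolini and Travaglini \cite{BT}, showed that $N^{1/5}$ is the true order of the $L^2$ average.
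\end{itemize}

Our main theorem improves each of the bounds in \eqref{e.old}.

\begin{theorem}\label{t.main}$ $

1) If $\cN_\Omega(\delta)\lesssim\log(1/\delta)$, in particular if $\Omega$ is a lacunary sequence, then
\[ D_\Omega(N)\lesssim\log N\,\log\log N. \]

2) If $\cN_\Omega(\delta)\lesssim\log^M(1/\delta)$ with $M>1$, in particular if $\Omega$ is lacunary of order $M$, then
\[ D_\Omega(N)\lesssim\log^{\frac{M+1}2}N\,(\log\log N)^4. \]

3) If $\cN_\Omega(\delta)\lesssim\delta^{-d}$ with $0<d<1$, then
\[ D_\Omega(N)\lesssim N^{\gamma(d)},\qquad \gamma(d)=\min\Big\{\frac d{2(d+1)},\,\frac15\Big\}. \]
Hence upper Minkowski dimension $0\le d<1$ implies $D_\Omega(N)\lesssim N^{\gamma(d)+\varepsilon}$ for all $\varepsilon>0$.

4) If $\Omega$ is not dense in $[0,\pi/2]$, then $D_\Omega(N)\lesssim N^{1/5}$.
\end{theorem}

We also prove lower bounds.

\begin{theorem}\label{t.lower}$ $

1) Let $0<d<1$, $\beta=\frac1d-1$, $c>0$, and let $\Omega=\{\theta_0\pm cn^{-\beta}:n\ge1\}\subset[0,\pi/2]$, so that $\cN_\Omega(\delta)\approx\delta^{-d}$. Then
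\[ D_\Omega(N)\approx N^{\gamma(d)}\qquad\text{if }d\ne\tfrac23. \]
If $d=\frac23$, then $N^{1/5}\log^{-1/10}N\lesssim D_\Omega(N)\lesssim N^{1/5}$.

2) If $\Omega$ contains an interval and is not dense in $[0,\pi/2]$, then $D_\Omega(N)\approx N^{1/5}$.

3) For each integer $M\ge1$ there is a set $\Omega$ with $\cN_\Omega(\delta)\lesssim\log^M(1/\delta)$ and $D_\Omega(N)\gtrsim\log^{M/2}N$.
\end{theorem}

Thus $\gamma(d)$ is the optimal exponent for every $d$, and the question of \cite{BM} has a negative answer for the extremal discrepancy as well. In the logarithmic range we do not reach the exact order. For lacunary sequences a factor $\log\log N$ separates our bound from Schmidt's. Under the hypothesis $\cN_\Omega(\delta)\lesssim\log^M(1/\delta)$ the best power of $\log N$ lies between $M/2$ and $(M+1)/2$. The example in part 3 is not lacunary, and for lacunary sets themselves we know no lower bound beyond $\log N$.

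The upper bounds extend to convex polygons with a bounded number of sides; see the end of \S\ref{s.rect}.

All our point sets lie on equally spaced parallel lines and are periodic along each line, so the task is to choose the phases on the lines. The tools for this are developed in \S\ref{s.dio} and \S\ref{s.bal}. In \S\ref{s.1d} we turn them into one-dimensional estimates, from which Theorem \ref{t.main} follows in \S\ref{s.rect}. Theorem \ref{t.lower} is proved in \S\ref{s.lower}.

We write $\log x=\max\{1,\log_2x\}$, $e(z)=e^{2\pi iz}$ and $\T=\R/\Z$, and $\|z\|$ is the distance from $z$ to $\Z$. Constants implied by $\lesssim$ and $\approx$ may depend on $\Omega$, $M$, $d$ and $\varepsilon$, but never on $N$. In \S\S\ref{s.dio}--\ref{s.1d} they are absolute unless we say otherwise.

\section{Peres--Schlag diophantine approximation arguments}\label{s.dio}

For irrational $x$, let $a_k$ be the partial quotients and $p_k/q_k$, $k\ge0$, the convergents. We use the standard inequalities (see \cite{Kh})
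\begin{equation}\label{e.cf}
q_{k+1}\ge a_{k+1}q_k,\qquad q_{k+2}\ge2q_k,\qquad \frac1{a_{k+1}+2}<q_k|q_kx-p_k|<\frac1{a_{k+1}} .
\end{equation}
As in \cite{BMPS1,BMPS2}, we look for one number $\alpha$ such that many translates $\alpha-\theta$ are poorly approximable. Those papers control the individual partial quotients, whereas we control their sums.

\subsection{General approach}

In this section $K=4^L$, where the integer $L$ exceeds an absolute constant, and $\Theta\subset\R$ has at most $K$ elements. Given $n\ge2$, put $T=\log n$ and $R=\lfloor T/L\rfloor$.

The \emph{$r$-th block} of $x$ is the set of $k$ with $2^{rL}\le q_k<2^{(r+1)L}$. It has at most $2L$ elements, and the blocks $0,\dots,R$ contain all $k$ with $q_k\le n$. Let $S_r(x)$ be the sum of $a_{k+1}$ over the $r$-th block.

Take $\alpha$ uniformly distributed in $[0,1)$, and let $\cF_r$ be generated by the partition of $[0,1)$ into intervals of length $K^{-r}$. Put
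\[ Y_{r,\theta}(\alpha)=\sup_{\alpha'}S_r(\alpha'-\theta)\in[0,\infty], \]
where $\alpha'$ runs over the atom of $\cF_{r+3}$ containing $\alpha$, with $\alpha'-\theta$ irrational.

\begin{lemma}\label{l.tail}
There is an absolute constant $B\ge1$ such that
\[
\E\big(\min\{Y_{r,\theta},K^2\}\,\big|\,\cF_r\big)\le BL^2,\qquad
\PP(Y_{r,\theta}>h\,|\,\cF_r)\le\frac{BL}h\quad(6\sqrt K\le h\le K^2).
\]
\end{lemma}

\begin{proof}
For $rL\le l<(r+1)L$, let $Z_l(\alpha)$ be the supremum, over the same $\alpha'$, of the quotients $a_{k+1}$ of $\alpha'-\theta$ with $2^l\le q_k<2^{l+1}$ (zero if there are none). Let $1\le h\le K^2$. If $Z_l>h$, then by \eqref{e.cf} the point $\alpha-\theta$ is within $4^{-l}/h+K^{-r-3}\le2\cdot4^{-l}/h$ of a fraction with denominator less than $2^{l+1}$. Such fractions are $4^{-l-1}$-separated. An atom $I$ of $\cF_r$ has length at least $4^{-l}$, so only $O(4^l|I|)$ of them are relevant to $I$. Hence
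\[ \PP(Z_l>h\,|\,\cF_r)\lesssim1/h\qquad(1\le h\le K^2). \]
Since $Y_{r,\theta}\le2\sum_lZ_l$, integration in $h$ gives the first claim.

By \eqref{e.cf}, the quotients of a block other than the last one have product less than $2^L$. Their sum is therefore at most $2^L+2L\le3\sqrt K$. So $Y_{r,\theta}\le\max_lZ_l+3\sqrt K$, which gives the second claim.
\end{proof}

The next lemma is the selection principle of Peres and Schlag \cite{PS}. Their method was applied to directional discrepancy in \cite{BMPS2}.

\begin{lemma}\label{l.select}
Let $\cG_r\in\cF_r$ be events with $\cG_0=\cG_1=\cG_2=[0,1)$, and suppose that $\PP(\cG_{r+3}\,|\,\cF_r)\ge\frac78$ on $\cG_r$ for all $r$. Then $P_r=\PP(\cG_0\cap\dots\cap\cG_r)>0$ for all $r$.
\end{lemma}

\begin{proof}
We have $P_{r+3}\ge P_{r+2}-P_r/8$. By induction, $P_{r+1}\ge P_r/2$ for all $r$.
\end{proof}

From now on $A=1000B$, and $L$ is so large that $AL^2\le K$. We discard the countably many $\alpha$ for which some $\alpha-\theta$ is rational. The symbol $\sum'_{s<r}$ denotes a sum over $0\le s<r$ with $s\equiv r\pmod3$. For these $s$, the variable $Y_{s,\theta}$ is $\cF_r$-measurable.

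\subsection{Sums of partial quotients}

\begin{lemma}\label{l.sum}
There is $\alpha$ such that $\sum_{r\le R}S_r(\alpha-\theta)\lesssim(K+T)L$ for all $\theta\in\Theta$.
\end{lemma}

\begin{proof}
We use a moving barrier, in the spirit of \cite{BSS}. Put $g=AKL$ and
\[ g_{r,\theta}=g+\sideset{}{'}\sum_{s<r}(AL^2-Y_{s,\theta}). \]
Let $\cG_r$ be the event that all $g_{r,\theta}$ are positive and $\sum_\theta g_{r,\theta}^{-2}\le Kg^{-2}$.

Condition on an atom of $\cF_r$ inside $\cG_r$, and drop the index $r$. We have $g_\theta\ge AL\sqrt K\ge AL^2$, and $\sum_\theta g_\theta^{-1}\le K/g$ by Cauchy--Schwarz. By Lemma \ref{l.tail}, the probability that $Y_\theta>\frac12\min\{g_\theta,g\}$ for some $\theta$ is at most $4BLK/g=4B/A$. By the same lemma and Markov's inequality, the probability that
\[ \sum_\theta g_\theta^{-3}\min\{Y_\theta,K^2\}>\frac{AL^2}{64}\sum_\theta g_\theta^{-3} \]
is at most $64B/A$. If neither event occurs, the mean value theorem gives
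\[
\sum_\theta(g_\theta+AL^2-Y_\theta)^{-2}\le\sum_\theta g_\theta^{-2}+\sum_\theta\Big(16Y_\theta-\frac{AL^2}4\Big)g_\theta^{-3}\le\sum_\theta g_\theta^{-2},
\]
so $\cG_{r+3}$ holds. Lemma \ref{l.select} now provides $\alpha\in\cG_{R+1}\cap\cG_{R+2}\cap\cG_{R+3}$. For this $\alpha$,
\[ \sum_{r\le R}Y_{r,\theta}\le3g+(R+1)AL^2\lesssim(K+T)L. \qedhere \]
\end{proof}

\subsection{Truncated sums}

When $K$ is much larger than $T$, we shall treat the large partial quotients by a different device. For that purpose we need the following variant.

\begin{lemma}\label{l.trunc}
If $L\le T\le K$, there is $\alpha$ such that
\[
\sum_{\theta\in\Theta}S_r(\alpha-\theta)\le AKL^2\quad(r\le R),\qquad
\sum_{r\le R}\min\{S_r(\alpha-\theta),T\}\lesssim TL\quad(\theta\in\Theta).
\]
\end{lemma}

\begin{proof}
Put $X_{r,\theta}=\sum'_{s<r}\min\{Y_{s,\theta},T\}$ and $W_r=\sum_\theta\exp(X_{r,\theta}/T)$. Let $\cG_r$ be the event that $W_r\le K\exp(rAL^2/T)$ and, if $r\ge3$, that $\sum_\theta Y_{r-3,\theta}\le AKL^2$.

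Condition on $\cF_r$. Since $e^z\le1+2z$ on $[0,1]$, Lemma \ref{l.tail} bounds the mean of $W_{r+3}-W_r\ge0$ by $2BL^2W_r/T$. Hence $W_{r+3}>(1+AL^2/T)W_r$ with probability at most $2B/A$. Next, $\sum_\theta Y_{r,\theta}>AKL^2$ implies $\sum_\theta\min\{Y_{r,\theta},K^2\}\ge AKL^2$, which has probability at most $B/A$.

So Lemma \ref{l.select} gives $\alpha\in\cG_0\cap\dots\cap\cG_{R+3}$, and the first claim holds. The second follows from $X_{r,\theta}\le T\ln K+rAL^2\lesssim TL$ for $r=R+1,R+2,R+3$.
\end{proof}

\section{Two balancing lemmas}\label{s.bal}

\subsection{Choice of signs}

We quote a lemma of Karingula and Lovett \cite[Lemma 1.4]{KL}. It comes from their simplification of the proof of the Koml\'os conjecture by Guo, Fang and Lu \cite{GFL}.

\begin{lemma}\label{l.KL}
Let $P$ be a finitely supported probability distribution on a Euclidean space, with mean $\mu$, and let $v_1,\dots,v_n$ be vectors. Suppose that $\frac12\sum_x|P(x)-P(x-6v_i)|\le\frac13$ for each $i$. Then there are signs $\sigma_i=\pm1$ such that $\mu+\sum_i\sigma_iv_i$ lies in the convex hull of the support of $P$.
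\end{lemma}

We combine it with a Fisher information estimate, a technique due to Smirnov and Vershynin \cite{SV}. Smirnov \cite[\S2]{Sm} bounds the total Fisher information of a density on an intersection of slabs. Here we need a bound in each coordinate separately.

\begin{lemma}\label{l.signs}
Let $\cV$ be a countable family of vectors in $\R^n$ such that
\[ \sum_{g\in\cV}g_i^2\min\{1,|g|^4\}\le1\qquad(i=1,\dots,n), \]
where $|g|$ is the Euclidean norm. Then there is $\sigma\in\{-1,1\}^n$ with $|\langle\sigma,g\rangle|\lesssim1$ for all $g\in\cV$.
\end{lemma}

\begin{proof}
There are only finitely many sign vectors, so we may assume that $\cV$ is finite. Remove zero vectors and adjoin the coordinate vectors $e_i$; the sums in the hypothesis are now at most $2$.

Let $U(t)=t^6/(1-t^2)$ for $|t|<1$, and $U(t)=\infty$ otherwise. Then $U$ is even and convex, $U''$ increases with $|t|$, and $U''e^{-U}\lesssim t^4$ on $(-1,1)$. Let $\rho$ be the probability density proportional to $e^{-V}$, where
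\[ V(x)=\tfrac12|x|^2+\sum_{g\in\cV}U(\langle x,g\rangle). \]
It is even, smooth and compactly supported. By Cauchy--Schwarz and integration by parts,
\begin{equation}\label{e.fisher}
\|\partial_i\rho\|_1^2\le\int(\partial_iV)^2\rho=\int(\partial_i^2V)\rho=1+\sum_gg_i^2\int U''(\langle x,g\rangle)\rho(x)\,dx .
\end{equation}

Fix $g$. Under $\rho$, the variable $\langle x,g\rangle$ has density $e^{-U(t)-t^2/(2|g|^2)}\eta(t)$, where $\eta$ is obtained by integrating the remaining factors over a hyperplane orthogonal to $g$. Marginals of log-concave functions are log-concave \cite{Pre}. Hence the even function $\eta$ is non-increasing in $|t|$. By Chebyshev's inequality for oppositely monotone functions,
\[
\int U''(\langle x,g\rangle)\rho(x)\,dx\le
\frac{\int_{-1}^1U''(t)\,e^{-U(t)-t^2/(2|g|^2)}dt}{\int_{-1}^1e^{-U(t)-t^2/(2|g|^2)}dt}\lesssim\min\{1,|g|^4\}.
\]
So \eqref{e.fisher} is bounded, and there is an absolute $c>0$ with $\|\rho-\rho(\cdot-6ce_i)\|_1\le\frac23$ for all $i$.

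Let $P$ be the law of a sample from $\rho$ rounded to the nearest point of $(6c/m)\Z^n$, where $m$ is a large integer. It has mean zero and finite support, on which $|\langle x,g\rangle|\le2$ for all $g$. Rounding commutes with translation by $6ce_i$ and does not increase total variation. Lemma \ref{l.KL} with $v_i=ce_i$ therefore gives $|\langle c\sigma,g\rangle|\le2$.
\end{proof}

\subsection{Choice of shifts}

The second lemma produces points on the circle which behave like independent ones, except that prescribed exponential sums almost vanish. The number of points needed depends on the number of prescribed frequencies of comparable size, and not on their total number.

\begin{lemma}\label{l.shifts}
Let $H\ge2$, $1\le\kappa\le H$, and let $J\ge320\kappa\log H$ be an integer. Let $\cQ$ be a finite set of positive integers with at most $\kappa$ elements in each interval $[z/H,zH]$. Then there is a random vector $(u_1,\dots,u_J)\in\T^J$ such that
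\begin{equation}\label{e.kill}
\E\Big|\sum_je(qu_j)\Big|^2\lesssim JH^{-2}\qquad(q\in\cQ),
\end{equation}
and, for every Borel function $f:\T\to[-1,1]$ of mean zero and every $b>0$,
\begin{equation}\label{e.hoef}
\PP\Big(\Big|\sum_jf(u_j)\Big|>b\sqrt J\Big)\le4e^{-b^2/4}.
\end{equation}
\end{lemma}

The points will perform Brownian motions that are correlated so as to respect linear constraints, as in the walk of Lovett and Meka \cite{LM}. The way we normalize the covariance is taken from \cite{SCPW}. Step 2 adapts Tropp's proof of the matrix Chernoff bound \cite{Tr}. It rests on Lieb's theorem \cite[Theorem 6]{Lieb}: for symmetric $Z$, the function $F\mapsto\tr\exp(Z+\ln F)$ is concave on positive definite matrices.

\begin{proof}
\emph{Step 1: the process.} Put $t_0=H^2+J$. For $0\le t\le t_0$ let
\[ \cQ_t=\{q\in\cQ:\ H^{-1}\le q\sqrt{t_0-t}\le H\}. \]
This set has at most $\kappa$ elements, changes finitely many times, and is empty for $t<1$. Let $v_t(x)$ be the column vector with entries $\sqrt2\cos2\pi qx$ and $\sqrt2\sin2\pi qx$, $q\in\cQ_t$. Then $|v_t|^2\le2\kappa$ and $\int_\T v_tv_t^{\top}=I$. For $u\in\R^J$, let $V$ be the matrix with columns $v_t(u_j)$. Put $G=VV^\top$, and let $m_t(u)$ be the least eigenvalue of $G$.

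Suppose that $m_t(u)\ge J/16$. The orthogonal projection $\Pi=I-V^\top G^{-1}V$ onto $\ker V$ satisfies $1-\Pi_{jj}\le32\kappa/J\le\frac1{10}$. Since $\sum_k\Pi_{jk}^2=\Pi_{jj}$, the matrix with entries $\Pi_{jk}^2$ differs from $I$ by at most $\frac3{10}$ in the operator norm of $\ell^\infty$. So the system
\[ \sum_k\Pi_{jk}^2\lambda_k=1\qquad(j=1,\dots,J) \]
has a unique solution, which depends smoothly on $u$ and satisfies $|\lambda_k-1|\le\frac37$.

Let $\vartheta$ be a Lipschitz function of $m_t(u)$, equal to $0$ for $m_t\ge J/8$ and to $\pi/2$ for $m_t\le J/16$. With independent standard Brownian motions $W,W'$ in $\R^J$, solve
\[ du=\cos\vartheta\;\Pi\,\mathrm{diag}(\sqrt{\lambda_k})\,dW+\sin\vartheta\;dW',\qquad u(0)=0, \]
taking $du=dW'$ when $\cQ_t$ is empty. The coefficients are bounded and Lipschitz in $u$, so a solution exists. Its covariance rate $\Sigma$ satisfies
\begin{equation}\label{e.sigma}
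\Sigma_{jj}=1,\qquad 0\preceq\Sigma\preceq2I,\qquad V\Sigma=0\ \text{ whenever }m_t(u)\ge J/8 .
\end{equation}
In particular, each $u_j$ is a standard Brownian motion. We show that $u(t_0)$ modulo $1$ has the required properties.

\emph{Step 2: a substitute for independence.} Let $p_t(x)=\sum_ke^{-2\pi^2k^2t}e(kx)$ be the heat kernel on $\T$, and note that $|p_t-1|\le e^{-t}$ for $t\ge1$. We claim that for $t_1\le t_0$ and every smooth function $F$ on $\T$ with values in positive definite matrices,
\begin{equation}\label{e.lieb}
\E\tr\exp\Big(\frac12\sum_j\ln F(u_j(t_1))\Big)\le\tr\Big[\Big(\int_\T Fp_{t_1}\Big)^{J/2}\Big].
\end{equation}

Put $F_j=(p_{t_1-t}*F)(u_j(t))$. Since $\Sigma_{jj}=1$, It\^o's formula gives $dF_j=F_j'\,du_j$, where $F_j'=(p_{t_1-t}*F')(u_j(t))$. Let $X_j$ and $Y_j$ be the first and second derivatives of $\ln(F_j+sF_j')$ at $s=0$. Put $Z=\frac12\sum_j\ln F_j$ and $\varphi=\tr\exp$. The drift of $\varphi(Z)$ is
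\[
\frac14\sum_j\varphi'(Z)[Y_j]+\frac18\sum_{j,k}\Sigma_{jk}\,\varphi''(Z)[X_j,X_k]
\le\frac14\sum_j\Big(\varphi'(Z)[Y_j]+\varphi''(Z)[X_j,X_j]\Big),
\]
because $\varphi$ is convex and $\Sigma\preceq2I$. The $j$-th summand on the right is the second derivative at $s=0$ of
\[ \tr\exp\big(Z-\ln F_j+\ln(F_j+sF_j')\big), \]
so it is non-positive by Lieb's theorem. Thus $\varphi(Z)$ is a bounded supermartingale. Comparing the times $0$ and $t_1$ gives \eqref{e.lieb}.

\emph{Step 3: proof of \eqref{e.hoef}.} For smooth $f$ and real $s$, take the scalar $F=e^{2sf}$ and $t_1=t_0$. Since $(1+e^{-t_0})^{J/2}\le2$, we get
\[ \E\exp\Big(s\sum_jf(u_j)\Big)\le2\Big(\int_\T e^{2sf}\Big)^{J/2}. \]
Each $u_j(t_0)$ has a density, so this extends to bounded Borel $f$ by bounded almost everywhere approximation. If $|f|\le1$ and $\int f=0$, the right side is at most $2(\cosh2s)^{J/2}\le2e^{Js^2}$. Markov's inequality with $s=\pm b/(2\sqrt J)$ gives \eqref{e.hoef}.

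\emph{Step 4: proof of \eqref{e.kill}.} Fix $t$ with $\cQ_t\ne\emptyset$, so that $p_t\ge\frac12$. Take $t_1=t$ and
\[ F=\exp\Big(-\frac{v_tv_t^\top}{2\kappa}\Big)\preceq I-\frac{v_tv_t^\top}{4\kappa}. \]
Then $\int Fp_t\preceq(1-\frac1{8\kappa})I$, and \eqref{e.lieb} gives $\E\exp(-m_t/(4\kappa))\le2\kappa e^{-J/(16\kappa)}$. Therefore
\begin{equation}\label{e.gram}
\PP\big(m_t(u(t))<J/8\big)\le2\kappa e^{-J/(32\kappa)}\le H^{-2}.
\end{equation}

For $q\in\cQ$, the process $M_t=e^{-2\pi^2q^2(t_0-t)}\sum_je(qu_j(t))$ is a martingale with $|M_0|\le H^{-1}$. By \eqref{e.sigma}, its quadratic variation grows at rate at most $2Jw(t)$, where $w(t)=4\pi^2q^2e^{-4\pi^2q^2(t_0-t)}$. The rate is zero when $q\in\cQ_t$ and $m_t\ge J/8$. The integral of $w$ over $[0,t_0]$ is at most $1$, and its integral over $\{t:q\notin\cQ_t\}$ is $O(H^{-2})$. Together with \eqref{e.gram}, this gives $\E|M_{t_0}|^2\lesssim JH^{-2}$.
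\end{proof}

\section{One-dimensional estimates}\label{s.1d}

Let $\psi(z)=z-\lfloor z\rfloor-\frac12$. For $\Theta\subset\R$ and a real $n\times J$ array $y=(y_{ij})$, define
\[
\Delta_\Theta(y)=\sup_{\theta\in\Theta}\ \sup_{t\in\R}\ \max_{m\le n}\Big|\sum_{i=1}^m\sum_{j=1}^J\psi(y_{ij}-i\theta-t)\Big| .
\]
When $J=1$ we omit the index $j$. We shall often use the fact that, for $\eta\ge0$,
\begin{equation}\label{e.mono}
\psi(z)-\psi(z+\eta)+\eta=\#\big(\Z\cap(z,z+\eta]\big)\ge0 .
\end{equation}
It implies $\psi(z'+\eta)-2\eta\le\psi(z)\le\psi(z'-\eta)+2\eta$ whenever $|z-z'|\le\eta$. Consequently, if $|y_{ij}-y'_{ij}|\le\eta$ for all $i,j$ and each point of $\Theta$ is within $\delta$ of a point of $\Theta'$, then
\begin{equation}\label{e.stab}
\Delta_\Theta(y)\le\Delta_{\Theta'}(y')+2nJ(\eta+n\delta).
\end{equation}

\subsection{A single lattice}

For irrational $x$ and an integer $0\le c\le a_{k+1}$, put
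\[ \Phi_{k,c}(w)=\sum_{i=1}^{cq_k}\psi(ix+w). \]
The greedy algorithm writes each $m\le n$ as $\sum c_kq_k$ with $0\le c_k\le a_{k+1}$ and $q_k\le n$. So an array of the form $y_{ij}=i\alpha+u_j$ satisfies
\begin{equation}\label{e.ostr}
\Delta_\Theta(y)\le\sup_{x\in\alpha-\Theta}\ \sum_{k:\,q_k\le n}\ \max_{c\le a_{k+1}}\ \sup_w\Big|\sum_j\Phi_{k,c}(u_j+w)\Big| .
\end{equation}

\begin{lemma}\label{l.piece}
Write $\Phi=\Phi_{k,c}$, $p/q=p_k/q_k$ and $a=a_{k+1}$.

1) We have $\Phi(w)=G(qw)+O(1)$, where $G$ is $1$-periodic, has mean zero, and is Lipschitz with constant $a+2$. In particular, $|\Phi|\lesssim a$.

2) For each $J$ there is a set $W$ of $O(J^2a^2)$ points such that, for all $u_1,\dots,u_J$,
\[ \sup_w\Big|\sum_j\Phi(u_j+w)\Big|\le\max_{w\in W}\Big|\sum_j\Phi(u_j+w)\Big|+3 . \]
\end{lemma}

\begin{proof}
Let $\eta=qx-p$, so that $\frac1{a+2}<q|\eta|<\frac1a$. We treat the case $\eta>0$; the other case is symmetric.

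1) For real $s$ put
\[ g(s)=\psi(qw+sq\eta)=\sum_{i\bmod q}\psi(ip/q+w+s\eta). \]
We have $ix=ip/q+(i/q)\eta$. By \eqref{e.mono}, the sum of $\psi(ix+w)$ over $lq<i\le(l+1)q$ is at most $g(s)+2q\eta$ for $s\in[l-1,l]$. Likewise it is at least $g(s)-2q\eta$ for $s\in[l+1,l+2]$. Integrating in $s$ and summing over $0\le l<c$ gives $|\Phi(w)-\int_0^cg|\le3$. So we may take $G(z)=\int_0^c\psi(z+sq\eta)\,ds$, for which $|G'|\le1/(q\eta)$.

2) Modulo $1$, every $w$ equals $bx+w'$ with an integer $0\le b<q$ and $|w'|\le2/q$. By \eqref{e.mono},
\[ \Phi(w+x)-\Phi(w)=\psi(x+w+c\eta)-\psi(x+w)\le c\eta, \]
and $\Phi(w)-cqw$ is non-increasing. Hence
\[ \sum_j\Phi(u_j+bx+w')-Jc(b\eta+qw') \]
is monotone in each of $b$ and $w'$. Take the grid in which $w'$ has step $1/(qJa)$ and $b$ has step $\lceil q/(Ja)\rceil$. Either every integer $b$ is a grid value, or the step in $b$ is at most $2q/(Ja)$. By monotonicity, the value at any $(b,w')$ lies between the values at two neighbouring grid points. At these points the linear term differs from its value at $(b,w')$ by at most $3$. The $O(J^2a^2)$ grid points needed give the set $W$.
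\end{proof}

Part 1 of this lemma, inequality \eqref{e.ostr} with $J=1$, and Lemma \ref{l.sum} give our first estimate.

\begin{proposition}\label{p.one}
If $\#\Theta\le K$, there is $\alpha$ such that the sequence $y_i=i\alpha$, $i\le n$, satisfies $\Delta_\Theta(y)\lesssim(K+\log n)\log K$.
\end{proposition}

\subsection{Several shifts of a lattice}

We now superpose translates of one lattice. They are placed so that the contributions of the large partial quotients cancel.

\begin{proposition}\label{p.many}
Let $K=4^L$ be as in \S\ref{s.dio}, with $\log n\le K\le n$. There is an integer $J$, depending only on $K$ and $n$, such that every $\Theta$ with $\#\Theta\le K$ admits an $n\times J$ array $y$ with
\[ \Delta_\Theta(y)\lesssim(K\log n)^{1/2}\log^4K . \]
\end{proposition}

\begin{proof}
We keep the notation of \S\ref{s.dio} and take $\alpha$ from Lemma \ref{l.trunc}. For $r\le R$ we have $S_r(\alpha-\theta)\le K^2$. Put $\Lambda_{r,\theta}=\lfloor S_r(\alpha-\theta)/T\rfloor$. Let $\cQ$ consist of the numbers $lq_k(\alpha-\theta)$, where $\theta\in\Theta$, $r\le R$, $k$ is in the $r$-th block of $\alpha-\theta$, and $1\le l\le\Lambda_{r,\theta}$.

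Each $r$ contributes at most $2L\cdot AKL^2/T$ numbers, all in $[2^{rL},2^{(r+5)L}]$. With $H=K^6$, an interval $[z/H,zH]$ meets at most $30$ of these ranges. So Lemma \ref{l.shifts} applies with
\[ \kappa=\lceil60AKL^3/T\rceil,\qquad J=320\kappa\log H\approx KL^4/T . \]
Let $u$ be the random vector it provides. Both $J$ and $\#\cQ$ are $O(K^2)$. Hence \eqref{e.kill} and Markov's inequality show that, with probability at least $\frac23$,
\begin{equation}\label{e.small}
\sum_{q\in\cQ}\Big|\sum_je(qu_j)\Big|\lesssim K^{-2}.
\end{equation}

Fix $\theta$, an index $k$ with $q_k\le n$, and $c\le a=a_{k+1}$. Let $\Lambda=\Lambda_{r,\theta}$, where the $r$-th block contains $k$, and let $G$ and $W$ be as in Lemma \ref{l.piece}. By Jackson's theorem on the approximation of Lipschitz functions, there is a real trigonometric polynomial $G_\Lambda$ of degree at most $\Lambda$ and mean zero with $\|G-G_\Lambda\|_\infty\lesssim a/(\Lambda+1)$. Thus
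\[ \Phi_{k,c}(w)=G_\Lambda(q_kw)+f(w),\qquad \int_\T f=0,\qquad \|f\|_\infty\lesssim1+\frac a{\Lambda+1}. \]
The first term has frequencies in $\pm\cQ$ and coefficients $O(K^2)$. So \eqref{e.small} implies that $\sum_jG_\Lambda(q_k(u_j+w))=O(1)$ for all $w$.

There are $K^{O(1)}$ choices of $(\theta,k,c,w)$ with $w\in W$. By \eqref{e.hoef}, with probability at least $\frac23$ all of them satisfy
\[ \Big|\sum_jf(u_j+w)\Big|\lesssim\sqrt{JL}\,\|f\|_\infty . \]
Fix $u$ for which this and \eqref{e.small} hold, and put $y_{ij}=i\alpha+u_j$. The sum of $a_{k+1}/(\Lambda_{r,\theta}+1)$ over the $r$-th block is at most $\min\{S_r(\alpha-\theta),T\}$. Therefore \eqref{e.ostr}, part 2 of Lemma \ref{l.piece} and Lemma \ref{l.trunc} give
\[ \Delta_\Theta(y)\lesssim\sqrt{JL}\,(T+TL)\lesssim\sqrt{KT}\,L^{7/2}. \qedhere \]
\end{proof}

\subsection{Sets of fractional dimension}

Here we abandon lattices and choose the binary digits of the $y_i$ one after another.

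\begin{proposition}\label{p.dim}
Let $0<d\le1$ and $\cN_\Theta(\delta)\le C_0\delta^{-d}$ for $0<\delta\le1$. For every $n$ there is a sequence $y_1,\dots,y_n$ with $\Delta_\Theta(y)\lesssim n^{d/(d+1)}$, where the constant depends on $C_0$ and $d$. In particular, there is a sequence with $\Delta_\R(y)=\Delta_{[0,1]}(y)\lesssim\sqrt n$.
\end{proposition}

\begin{proof}
We may assume that $n$ is a large power of $2$. Put $D=n^{d/(d+1)}$. For $h=1,\frac12,\frac14,\dots$, let $\psi_h(z)$ be the mean of $\psi$ over $[z-\frac h2,z+\frac h2]$. As long as $h\ge D/n$, we construct sequences $y^h$ and estimate
\[ E_h=\sup_{\theta\in\Theta,\,t,\,m}\Big|\sum_{i\le m}\psi_h(y^h_i-i\theta-t)\Big| . \]
We start from $y^1=0$, for which $E_1=0$.

Suppose that $y=y^{2h}$ has been chosen. We shall put $y^h_i=y_i+\sigma_ih/2$ with signs $\sigma_i$. Let $\tau(z)=(1-\|z\|/h)_+$. Since $\psi_{2h}(z)$ is the average of $\psi_h(z\pm h/2)$, identity \eqref{e.mono} gives
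\[ \psi_h(z\pm h/2)-\psi_{2h}(z)=\pm\tfrac12\big(h-\tau(z)\big). \]
For $p=(\theta,t)\in\Theta\times\T$, let $\phi_p\in\R^n$ have entries $\tau(y_i-i\theta-t)$. The mean of $\tau$ is $h$, so
\begin{equation}\label{e.step}
E_h\le E_{2h}+\sup_{p,\,m}\Big|\sum_{i\le m}\sigma_i\phi_p(i)\Big| .
\end{equation}
By \eqref{e.mono} again, $\psi_{2h}(z-2h)-\psi_{2h}(z+2h)+4h$ is non-negative, and it is at least $1$ when $\|z\|<h$. Hence, for every interval $I$ of indices,
\begin{equation}\label{e.count}
\#\{i\in I:\phi_p(i)\ne0\}\le4h|I|+4E_{2h}.
\end{equation}

We bound the supremum in \eqref{e.step} by chaining, as in \cite{Mat,Sm}. Put $K=(n/h)^d$. For $k\ge0$, choose a $(2^{-k}h/n)$-net $\Theta_k\subset\Theta$ with $O(2^kK)$ points, and let $P_k=\Theta_k\times(2^{-k}h\Z/\Z)$. For $k\ge1$, assign to each $p\in P_k$ a parent $p^*\in P_{k-1}$ such that the corresponding values of $i\theta+t$ differ by at most $2^{2-k}h$ modulo $1$ for all $i\le n$. For $k=0$ put $\phi_{p^*}=0$.

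For $0\le l\le\log n$, let $\cV_{k,l}$ be the family of vectors $f=\mathbf 1_I(\phi_p-\phi_{p^*})$, where $p\in P_k$ and $I$ is a dyadic interval of $2^{-l}n$ indices. Their entries are $O(2^{-k})$. An entry $f_i$ is non-zero only if $i\in I$ and $\|y_i-i\theta-t\|<3h$, which for fixed $i$ leaves $O(4^kK)$ vectors. Together with \eqref{e.count}, this gives
\[
\sum_{f\in\cV_{k,l}}f_i^2\lesssim K,\qquad |f|^2\lesssim W_{k,l}:=4^{-k}(2^{-l}nh+E_{2h})\quad(f\in\cV_{k,l}).
\]
Let $s\in\{d/2,2\}$ and
\[ b_{k,l}=\big((k+1)^2(l+1)^2KW_{k,l}^s\big)^{\frac1{2+2s}}. \]
Since $\min\{1,|g|^4\}\le|g|^{2s}$, the vectors $g=f/(Cb_{k,l})$, taken over all $k,l$ and $f\in\cV_{k,l}$, satisfy the hypothesis of Lemma \ref{l.signs} if $C$ is large. We obtain signs with $|\langle\sigma,f\rangle|\lesssim b_{k,l}$ for all $f\in\cV_{k,l}$.

Every initial segment of indices is a disjoint union of dyadic intervals of distinct lengths. Every $\phi_p$ with $p\in P_k$ is a telescoping sum along the ancestors of $p$, and an arbitrary $\phi_p$ is a limit of such vectors. So \eqref{e.step} yields
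\begin{equation}\label{e.incr}
E_h-E_{2h}\lesssim\sum_{k,l}b_{k,l}\lesssim\big(K(nh)^s\big)^{\frac1{2+2s}}+\big(KE_{2h}^s\big)^{\frac1{2+2s}}\log^2n .
\end{equation}

Write $nh=rD^2$. Then $K=r^{-d}D^2$ and $r\ge1/D$. Take $s=d/2$ if $r\ge1$, and $s=2$ if $r<1$. The first term in \eqref{e.incr} equals $Dr^{(s-d)/(2+2s)}$, and its sum over all dyadic $h$ is $O(D)$.

For the second term, assume inductively that $E_{2h}\le D\log n$. We have $K\le D^2$ if $r\ge1$, and $K\le D^3$ if $r<1$. In both cases the term is at most $D^{1-d/6}\log^3n$. Summing over the at most $\log n$ steps made so far, we obtain
\[ E_h\lesssim D+D^{1-d/6}\log^4n\lesssim D . \]
For large $n$ this closes the induction.

The last value of $h$ is less than $2D/n$. By \eqref{e.mono}, $\psi_h(z+\frac h2)-h\le\psi(z)\le\psi_h(z-\frac h2)+h$. Hence $\Delta_\Theta(y^h)\le E_h+nh\lesssim D$.
\end{proof}

\section{Upper bounds for rotated rectangles}\label{s.rect}

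Suppose that $\Omega$ is not dense in $[0,\pi/2]$. This is the case in all four parts of Theorem \ref{t.main}. Choose orthonormal coordinates $(x_1,x_2)$ in which the direction of the $x_2$-axis lies inside a gap of $\Omega$, and the unit square lies in the strip $0<x_1<2$.

Let $\cS$ be the set of slopes, in these coordinates, of the sides of the unit square and of the rectangles in $\mathcal A_\Omega$. It is bounded, and it is the union of two Lipschitz images of $\Omega\cup\{0\}$. So $\cN_\cS(\delta)\lesssim\cN_\Omega(\delta)$. The reduction of a polygon count to sawtooth sums is classical; compare \cite[\S4]{BMPS1}.

\begin{lemma}\label{l.transfer}
For every $n\times J$ array $y$ and every $N$,
\[ D_\Omega(N)\lesssim\Delta_{\lambda\cS}(y)+\frac N{n^2}+1,\qquad\text{where }\lambda=\frac{4N}{n^2J}. \]
\end{lemma}

Let us first deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{t.main}]
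We may assume that $N$ is large. For part 4, take $n=\lceil N^{2/5}\rceil$ and $J=1$. Proposition \ref{p.dim} gives $D_\Omega(N)\lesssim\sqrt n+N/n^2\lesssim N^{1/5}$. (The proportions $N^{2/5}\times N^{3/5}$ are those of the grids used for $L^2$ estimates in \cite{BT,Ber}.)

In the other parts take $n=\lceil\sqrt N\,\rceil$. For part 3, Proposition \ref{p.dim} with $\Theta=\lambda\cS$ gives $D_\Omega(N)\lesssim N^{d/(2d+2)}$, and we combine this with part 4.

For parts 1 and 2, let $\cS'$ be a $(1/N)$-net of $\cS$ with at most $K$ points. Here $K\ge\log n$ is a power of $4$ with $K\approx\log^MN$, and $M=1$ in part 1. By \eqref{e.stab}, $\Delta_{\lambda\cS}(y)\le\Delta_{\lambda\cS'}(y)+8$ for every $n\times J$ array. Now apply Proposition \ref{p.one} or Proposition \ref{p.many}, respectively, to $\Theta=\lambda\cS'$. In the latter case $J$ depends only on $K$ and $n$, so $\lambda$ is well defined.
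\end{proof}

\begin{proof}[Proof of Lemma \ref{l.transfer}]
By \eqref{e.stab}, we may assume that $y_{i1},\dots,y_{iJ}$ are distinct modulo $1$ for each $i$. Put $\xi=2/n$ and $b=J/(N\xi)$, and let
\[ \mathcal P_0=\big\{\big(i\xi,\,b(y_{ij}+l)\big):\ 1\le i\le n,\ 1\le j\le J,\ l\in\Z\big\}. \]

Let $B$ be a convex polygon in the unit square with $k$ sides, all with slopes in $\cS$. After an arbitrarily small dilation, $B$ contains the same points of $\mathcal P_0$ and has none on its boundary. Let $\ell_-\le\ell_+$ be the functions whose graphs bound $B$. Put $w=\ell_+-\ell_-$, extended by zero. If the line $x_1=i\xi$ meets $B$, then by \eqref{e.mono} the number of points in $B$ with given $(i,j)$ is
\[ \frac{w(i\xi)}b+\psi\Big(y_{ij}-\frac{\ell_+(i\xi)}b\Big)-\psi\Big(y_{ij}-\frac{\ell_-(i\xi)}b\Big). \]

The first terms add up to $N\xi\sum_iw(i\xi)$. The function $w$ is continuous and piecewise linear, with bounded slopes and at most $k$ breakpoints. So the trapezoid rule gives $\xi\sum_iw(i\xi)=|B|+O(k\xi^2)$.

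Along a side of slope $s$ we have $\ell_\pm(i\xi)/b=i\lambda s+t$ for some $t$. Hence the sawtooth terms of that side add up to at most $2\Delta_{\lambda\cS}(y)$ in absolute value. Altogether,
\begin{equation}\label{e.poly}
\big|\#(\mathcal P_0\cap B)-N|B|\big|\lesssim k\big(\Delta_{\lambda\cS}(y)+N/n^2\big).
\end{equation}

This applies to our rectangles and to the unit square itself. We can therefore obtain exactly $N$ points in the square by adding or deleting $O(\Delta_{\lambda\cS}(y)+N/n^2)$ points, which changes every count by at most that amount.
\end{proof}

\emph{Remark.} By \eqref{e.poly}, all four bounds of Theorem \ref{t.main} hold, with an extra factor $k$, for convex polygons with at most $k$ sides, each parallel or perpendicular to a direction in $\Omega\cup\{0\}$. This class contains the intersections of rectangles from $\mathcal A_\Omega$ with the unit square, which are the test sets of \cite{BM}.

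\section{Lower bounds from $L^2$ averages}\label{s.lower}

We use the Cassels--Montgomery method \cite{Mon} with an elongated box of frequencies, as in \cite{BT,BM}. What has to be found is a suitable measure on $\Omega$. In this section angles are measured from a fixed direction $\theta_0$.

\begin{lemma}\label{l.lower}
Let $\nu$ be a positive measure on $\Omega$ of total mass $O(1)$. Let $1\le Y\le\sqrt N$ and $\lambda=Y^2/N$. For $|\phi|\le\pi/2$ put
\[ \rho=\max\{|\phi|,\lambda\},\qquad r=\frac Y\rho,\qquad W(\phi)=\frac1{r^2}\int\frac{d\nu(\theta)}{1+r^2(\theta-\phi)^2}. \]
Then $D_\Omega(N)^2\gtrsim N^2\inf_\phi W(\phi)$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be a set of $N$ points with discrepancy $D$. Since $W\lesssim1$, we may assume that $D\le N/16$. Fix a smooth function $0\le\chi\le1$, supported in the disc of radius $\frac13$ about the centre of the unit square and equal to $1$ on the concentric disc of radius $\frac14$. Put $\mu_0=\sum_{p\in\mathcal P}\delta_p-N\,dx$ and $\mu=\chi\mu_0$.

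Fix $\theta\in\Omega$, and use coordinates centred at the centre of the square with first axis in direction $\theta$. Then $Q=[-\frac13,\frac13]^2$ lies inside the unit square. For any rectangle $R$ in the plane with direction $\theta$,
\[ \mu(R)=\int_Q\partial_1\partial_2\chi(z)\,\mu_0\big(R\cap Q\cap\{x_1\ge z_1,\ x_2\ge z_2\}\big)\,dz=O(D). \]
So $\int\mu(R+x)^2dx\lesssim D^2$ if the sides of $R$ are at most $1$. Apply Plancherel's theorem and average over both side lengths, using $\int_0^1(\pi v)^{-2}\sin^2(\pi sv)\,ds\approx(1+v^2)^{-1}$. With $e_\theta$ the unit vector in direction $\theta$, we get
\begin{equation}\label{e.planch}
\int_{\R^2}\frac{|\widehat\mu(\xi)|^2\,d\xi}{(1+|\xi|^2)(1+(\xi\cdot e_\theta)^2)}\lesssim D^2 .
\end{equation}

Now take the first axis in direction $\theta_0$. Let $X=64N/Y$ and $\mathcal B=[-Y,Y]\times[-X,X]$. Let $F$ be the Fej\'er kernel with $\widehat F(\xi)=(1-|\xi_1|/Y)_+(1-|\xi_2|/X)_+$. Then $F\ge0$ and $F(0)=64N$. The disc on which $\chi=1$ contains a square from $\mathcal A_\Omega$ of area $\frac18$, and hence at least $N/16$ points of $\mathcal P$. Therefore
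\[ \int\Big|\sum_p\chi(p)e(-p\cdot\xi)\Big|^2\widehat F(\xi)\,d\xi=\sum_{p,p'}\chi(p)\chi(p')F(p-p')\ge4N^2 . \]
Since $\|N\widehat\chi\|_2\le N$, the triangle inequality gives $\int_{\mathcal B}|\widehat\mu|^2\ge N^2$.

Write $\xi\in\mathcal B$ as $\pm|\xi|(-\sin\phi,\cos\phi)$ with $|\phi|\le\pi/2$. Then $1+|\xi|\lesssim r$ and $|\xi\cdot e_\theta|\le|\xi||\theta-\phi|$. Integrating \eqref{e.planch} against $\nu$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.lower}]
The upper bounds are contained in Theorem \ref{t.main}. Let $N$ be large.

1) Here $\Omega=\{\pm cn^{-\beta}\}$ with $c<1$, and $\operatorname{dist}(\phi,\Omega)\lesssim|\phi|^{1+1/\beta}$ for all $\phi$. Put
\[
Y=\begin{cases}N^{1/(\beta+2)},&\beta>\frac12,\\ (N^2/\log N)^{1/5},&\beta=\frac12,\\ N^{2/5},&\beta<\frac12.\end{cases}
\]
The claim is that $D_\Omega(N)\gtrsim\sqrt Y$, so it suffices to show that $W(\phi)\gtrsim Y/N^2$ for all $\phi$. In all three cases,
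\[ \lambda\le Y^{-\beta},\qquad Y^5N^{-2}\sum_{n\le2Y}n^{2\beta-2}\lesssim1 . \]
Let $\nu_1$ be the image of the measure $\lambda^2\max\{|s|,\lambda\}^{-3}ds$ under the map sending $s\ne0$ to a nearest point of $\Omega$. Let $\nu_2$ give mass $Y^5N^{-2}n^{2\beta-2}$ to each of $\pm cn^{-\beta}$, $n\le2Y$. Then $\nu=\nu_1+\nu_2$ has bounded mass.

Suppose that $|\phi|\le Y^{-\beta}$. Then $\rho\le Y^{-\beta}$, so $\rho^{1+1/\beta}\le1/r$. Every $s$ with $|s-\phi|\le1/r$ has $|s|\le2\rho$, and is therefore sent to within $O(1/r)$ of $\phi$. Thus $\nu_1$ gives
\[ W(\phi)\gtrsim r^{-3}\lambda^2\rho^{-3}=Y/N^2 . \]

Suppose that $|\phi|>Y^{-\beta}$. Then $\rho=|\phi|$. The point $\pm cn^{-\beta}$ nearest to $\phi$ has $n\le2Y$ and $n\approx\rho^{-1/\beta}$, and its distance from $\phi$ is $O(\rho/n)$. Thus $\nu_2$ gives
\[ W(\phi)\gtrsim\frac{\rho^2}{Y^2}\cdot\frac{n^2}{Y^2}\cdot\frac{Y^5n^{2\beta-2}}{N^2}\approx\frac Y{N^2}. \]

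2) Every interval contains a set as in part 1 with $d>\frac23$.

3) Take $\theta_0=\pi/4$. For $j\ge1$ put $\eta_j=2^{-2^j}$, $K_j=2^{jM}$ and
\[ \Omega_j=\{\pm\eta_j/i,\ \pm\eta_ji/K_j^2:\ 1\le i\le K_j\},\qquad\Omega=\bigcup_j\Omega_j . \]
If $\eta_{j+1}\le\delta<\eta_j$, then $\cN_\Omega(\delta)\lesssim K_1+\dots+K_j\lesssim\log^M(1/\delta)$.

Given $N$, choose $j$ with $\eta_j^{-2}\le N<\eta_j^{-4}$, and write $\eta=\eta_j$ and $K=K_j\approx\log^MN$. Take $\lambda=\eta/K$, so that $Y=\sqrt{N\lambda}\ge K$. Let $\nu$ give mass $1/K$ to each point of $\Omega_j$. Considering the ranges $|\phi|\le\lambda$, $\lambda\le|\phi|\le\eta$ and $|\phi|\ge\eta$ in turn, we see that $\operatorname{dist}(\phi,\Omega_j)\lesssim\rho^2/\eta$. Also $r\rho^2/\eta\ge Y/K\ge1$. Hence
\[ W(\phi)\gtrsim\frac{\eta^2}{Kr^4\rho^4}=\frac{\eta^2}{KY^4}=\frac K{N^2}, \]
and Lemma \ref{l.lower} gives $D_\Omega(N)\gtrsim\sqrt K$.
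\end{proof}

\begin{thebibliography}{99}

\bibitem{BSS} J. Batson, D. Spielman, N. Srivastava, \emph{Twice-Ramanujan sparsifiers}, SIAM J. Comput. 41 (2012), 1704--1721.

\bibitem{Beck} J. Beck, \emph{Irregularities of distribution. I}, Acta Math. 159 (1987), 1--49.

\bibitem{Ber} T. Beretti, \emph{The Fourier transform of planar convex bodies and discrepancy over intervals of rotations}, arXiv:2408.15412.

\bibitem{BMPS1} D. Bilyk, X. Ma, J. Pipher, C. Spencer, \emph{Directional discrepancy in two dimensions}, Bull. Lond. Math. Soc. 43 (2011), 1151--1166; arXiv:0911.3971.

\bibitem{BMPS2} D. Bilyk, X. Ma, J. Pipher, C. Spencer, \emph{Diophantine approximations and directional discrepancy of rotated lattices}, Trans. Amer. Math. Soc. 368 (2016), 3871--3897.

\bibitem{BM} D. Bilyk, M. Mastrianni, \emph{Lower bounds for the directional discrepancy with respect to an interval of rotations}, arXiv:2209.12098.

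\bibitem{BT} L. Brandolini, G. Travaglini, \emph{Irregularities of distribution and geometry of planar convex sets}, Adv. Math. 396 (2022), 108162.

\bibitem{ChTr} W. W. L. Chen, G. Travaglini, \emph{Discrepancy with respect to convex polygons}, J. Complexity 23 (2007), 662--672.

\bibitem{GFL} S. Guo, E. X. Fang, J. Lu, \emph{Vector balancing via directional total variation}, arXiv:2609.11189.

\bibitem{KL} S. R. Karingula, S. Lovett, \emph{An elementary proof of the Koml\'os conjecture}, arXiv:2609.20979.

\bibitem{Kh} A. Ya. Khinchin, \emph{Continued fractions}, University of Chicago Press, 1964.

\bibitem{Lieb} E. H. Lieb, \emph{Convex trace functions and the Wigner--Yanase--Dyson conjecture}, Adv. Math. 11 (1973), 267--288.

\bibitem{LM} S. Lovett, R. Meka, \emph{Constructive discrepancy minimization by walking on the edges}, SIAM J. Comput. 44 (2015), 1573--1582.

\bibitem{Mat} J. Matou\v sek, \emph{Tight upper bounds for the discrepancy of half-spaces}, Discrete Comput. Geom. 13 (1995), 593--601.

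\bibitem{Mon} H. L. Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, CBMS Regional Conf. Ser. Math. 84, Amer. Math. Soc., 1994.

\bibitem{PS} Y. Peres, W. Schlag, \emph{Two Erd\H os problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. 42 (2010), 295--300.

\bibitem{Pre} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) 34 (1973), 335--343.

\bibitem{SCPW} J. Saunderson, V. Chandrasekaran, P. Parrilo, A. Willsky, \emph{Diagonal and low-rank matrix decompositions, correlation matrices, and ellipsoid fitting}, SIAM J. Matrix Anal. Appl. 33 (2012), 1395--1416.

\bibitem{Sch} W. M. Schmidt, \emph{Irregularities of distribution. VII}, Acta Arith. 21 (1972), 45--50.

\bibitem{Sm} G. Smirnov, \emph{Optimal discrepancy for triangles}, arXiv:2610.00375.

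\bibitem{SV} G. Smirnov, R. Vershynin, \emph{Discrepancy and Fisher information}, preprint, 2026.

\bibitem{Tr} J. A. Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. 12 (2012), 389--434.

\end{thebibliography}

\end{document}
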